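\documentclass[11pt]{article}

\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{microtype}
\usepackage[numbers,sort&compress]{natbib}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\bP}{\boldsymbol P}
\newcommand{\bQ}{\boldsymbol Q}
\newcommand{\bN}{\boldsymbol N}
\newcommand{\bB}{\boldsymbol B}
\newcommand{\bR}{\boldsymbol R}
\newcommand{\bS}{\boldsymbol S}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\eps}{\varepsilon}

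\title{Exactly Lossless Pivotal E-Values and an\\ Isomorphism Theorem for Statistical Experiments}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Suppose that an i.i.d.\ stream has one of the laws $P_1,\ldots,P_d$. A single rule must recode it as an i.i.d.\ stream with the corresponding law among $Q_1,\ldots,Q_d$, reading a finite, data-dependent window for each output. We determine when this can be done reversibly. For jointly atomless experiments with finite relative entropies, the condition is $D(P_i\|P_j)=D(Q_i\|Q_j)$ for all $i,j$. Without reversibility it is the corresponding weak inequality. For full-support experiments on finite alphabets, with no randomization, the Shannon entropies are the only further invariants; the case $d=1$ is the theorem of Keane and Smorodinsky. In both settings a finite composite null therefore admits an i.i.d.\ stream of exact and pivotal e-values whose e-power equals the information bound, which He and Cheng reached as a limit.
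\end{abstract}

\section{Introduction}

Suppose that null distributions $P_1,\ldots,P_L$ are tested against one alternative $Q$. An e-variable \cite{VW} is exact if its mean is one under each null, and pivotal if its law does not depend on which null holds. Zhang, Ramdas and Wang \cite{ZRW} build such e-variables by simultaneous transport: one map sends every null to a law $F$ and sends $Q$ to a law $G$, and the e-variable is $dG/dF$. Answering their question, He and Cheng \cite{HC} proved under joint atomlessness that the best expected logarithm $\ell_n$ available from $n$ observations satisfies
\begin{equation}\label{eq:hc}
  \frac{\ell_n}{n}\longrightarrow\min_{1\leq i\leq L}D(Q\|P_i).
\end{equation}

Behind \eqref{eq:hc} lies a general problem. When can repeated observations of one experiment be transported exactly onto repeated observations of another, and when is nothing lost in the process? For blocks of fixed length, Mu, Pomatto, Strack and Tamuz \cite{MPST} and Farooq, Fritz, Haapasalo and Tomamichel \cite{FFHT} give nearly necessary sufficient conditions, which consist of a continuum of strict inequalities between R\'enyi divergences. Under sequential sampling, Li and Liu \cite{LL} show that pairwise relative entropies generically decide which experiment is more valuable at large budgets, and that weak inequalities need not suffice. These results require a margin, and they do not provide an inverse map.

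We solve the problem, with no margin, for finitary codes. Such a code produces one output per observation, treats all times alike, and computes each output from a finite window whose size may depend on the data. Our main theorem says that the matrix of pairwise relative entropies is a complete invariant. Two jointly atomless experiments with finite matrices can be recoded into each other, exactly and reversibly, if and only if their matrices agree. A one-way code exists if and only if one matrix dominates the other. On finite alphabets no randomization is needed, and the classification holds once the Shannon entropies are included. In particular, the right side of \eqref{eq:hc} is attained by an i.i.d.\ stream of exact and pivotal e-values, even for coin flips where $\ell_n=0$ for every $n$.

For a single distribution, our finite-alphabet theorem is the theorem of Keane and Smorodinsky \cite{KS79}, the finitary form of Ornstein's isomorphism theorem \cite{O}. We do not use either result. The closest earlier work we know on one finitary code serving several laws is that of Harvey, Holroyd, Peres and Romik \cite{HHPR}, who send many sources to one fixed target. Relative entropy plays no role there. From \cite{KS77,KS79} we take the use of markers, of an intermediate process, and of alternating directions on growing scales. The new step is to construct, at each scale, a statistic that has exactly the same law on both sides in every state. The chain rule then shows that the information left on the two sides is again equal, so the construction can be repeated without ever needing a margin.

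Section~\ref{sec:setting} contains the definitions and results. Section~\ref{sec:tools} collects elementary coding tools. Section~\ref{sec:link} constructs the common statistics and turns them into an isomorphism. Section~\ref{sec:reduction} reduces the general case to this construction and proves the main results.

\section{Setting and main results}\label{sec:setting}

Sample spaces are standard Borel and logarithms are natural. An \emph{experiment} on $\cX$ is a tuple $\bP=(P_1,\ldots,P_d)$ of probability measures, indexed by \emph{states}. We write $D(\bP)$ for the matrix of relative entropies $D(P_i\|P_j)$. For countable $\cX$, we write $H(\bP)$ for the vector of Shannon entropies $H(P_i)$. Inequalities between matrices are entrywise, and products of experiments are taken state by state.

\emph{All experiments are assumed to have finite $D(\bP)$.} Their measures therefore have the same null sets. An experiment is called \emph{finite} if its alphabet is finite and all its probabilities are positive. Following \cite{ZRW}, it is \emph{jointly atomless} if, under some dominating probability measure $\mu$, an atomless real random variable is independent of $(dP_1/d\mu,\ldots,dP_d/d\mu)$. Attaching an independent uniform variable to the observation makes any experiment jointly atomless.

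The \emph{stream} of $\bP$ is the sequence $(X_t)_{t\in\Z}$, which has law $P_i^{\otimes\Z}$ in state $i$.

\begin{definition}[Finitary code]\label{def:code}
Let $\phi_r:B_r\to\cY$, $r\geq0$, be measurable maps on measurable sets $B_r\subset\cX^{2r+1}$. Put
\[
  \Phi(x)_t=\phi_r(x_{t-r},\ldots,x_{t+r}),
\]
where $r$ is the least integer with $(x_{t-r},\ldots,x_{t+r})\in B_r$. This $r$ is the \emph{radius} at $t$. We call $\Phi$ a \emph{finitary code} from $\bP$ to $\bQ$ if, in every state $i$, the radius is almost surely finite and $\Phi(X)$ has law $Q_i^{\otimes\Z}$. We write $\bP\cong\bQ$, and call the experiments \emph{isomorphic}, if there are finitary codes in both directions that are almost surely inverse to each other in every state.
\end{definition}

The sets $B_r$ and maps $\phi_r$ do not depend on the state, and no external randomness is allowed. A composition of finitary codes is a finitary code, so $\cong$ is an equivalence relation. The restriction to finite windows is what makes the problem statistical, since the whole stream reveals its law.

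\begin{theorem}[Isomorphism]\label{thm:iso}
Let $\bP$ and $\bQ$ be experiments with the same states.
\begin{enumerate}
\item[(a)] If both are jointly atomless, then $\bP\cong\bQ$ if and only if $D(\bP)=D(\bQ)$.
\item[(b)] If both are finite, then $\bP\cong\bQ$ if and only if $D(\bP)=D(\bQ)$ and $H(\bP)=H(\bQ)$.
\end{enumerate}
\end{theorem}

\begin{theorem}[One-way codes]\label{thm:factor}
Suppose that either {\rm(a)} $\bP$ is jointly atomless, or {\rm(b)} $\bP$ and $\bQ$ are finite and $H(P_i)>H(Q_i)$ for every $i$. Then a finitary code from $\bP$ to $\bQ$ exists if and only if $D(\bP)\geq D(\bQ)$.
\end{theorem}

\begin{corollary}[Lossless e-values]\label{cor:e}
Let $(P_1,\ldots,P_L,Q)$ be a jointly atomless or finite experiment with $Q\notin\{P_1,\ldots,P_L\}$. There is a finitary code whose outputs $E_t>0$ are i.i.d.\ under each hypothesis, have the same law with mean one under all the nulls, and satisfy
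\[
  \E_Q\log E_t=\min_{1\leq i\leq L}D(Q\|P_i).
\]
No finitary code that outputs i.i.d.\ e-values has a larger expected logarithm, even if exactness and pivotality are dropped.
\end{corollary}

\begin{remark}[Comparison with fixed sample sizes]\label{rem:fixed}
With uniform variables attached, the Gaussian pair $(N(0,1),N(\theta,1))$ and the pair of coins with biases $(p,1-p)$ are isomorphic when $\theta^2/2=(1-2p)\log((1-p)/p)>0$. Yet no fixed number of flips can produce even one Gaussian observation, because the Gaussian likelihood ratio is unbounded.

For a second example, let the nulls be coins with biases $1/2$ and $1/3$. An event based on $n$ flips with equal probability under both has probability $k/2^n=k'/3^n$, which must be $0$ or $1$. So without randomization $\ell_n=0$ for every $n$, while Corollary~\ref{cor:e} applies to any third bias in $(0,1)$.
\end{remark}

\section{Coding tools}\label{sec:tools}

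We obtain isomorphisms from the following \emph{transcript principle}. Suppose that statistics $\tau(X)$ and $\sigma(Y)$ of two streams have the same law in each state, and that there are measurable maps $\mathsf x,\mathsf y$ with $\mathsf x(\tau(X))=X$ and $\mathsf y(\sigma(Y))=Y$ almost surely. Then $\mathsf y\circ\tau$ sends the law of $X$ to that of $Y$. Moreover $\sigma(\mathsf y(w))=w$ for almost every transcript $w$, so $\mathsf x\circ\sigma$ inverts $\mathsf y\circ\tau$. The same holds with the two sides exchanged.

Let $\beta=(\beta_t)_{t\in\Z}$ be i.i.d.\ nonconstant bits whose law does not depend on the state. For $\nu\geq1$, cut $\Z$ between $t-1$ and $t$ whenever $\beta_{t-\nu}=\cdots=\beta_{t-1}=0$ and $\beta_t=1$. We call the pieces \emph{$\nu$-intervals}. Almost surely they are finite, each lies inside a $(\nu+1)$-interval, and the $\nu$-interval $J_\nu$ containing $0$ increases to $\Z$. If a random set $S\subset\Z$ is jointly stationary with $\beta$, then
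\begin{equation}\label{eq:mt}
  \Prob(0\in S)=\E\,\frac{|S\cap J_\nu|}{|J_\nu|}.
\end{equation}
To see this, let each point of $S$ spread unit mass evenly over its interval. By stationarity, the expected mass sent by $0$ equals the expected mass it receives.

\begin{lemma}[Nested blocks]\label{lem:blocks}
Given positive integers $m_1,m_2,\ldots$, there are partitions $\Pi_0,\Pi_1,\ldots$ of $\Z$, depending on $\beta$ and commuting with shifts, with the following properties. The blocks of $\Pi_0$ are singletons. Each block of $\Pi_k$ is an ordered list of $m_k$ blocks of $\Pi_{k-1}$, and is found from a finite window of $\beta$. The position in this list of the $\Pi_{k-1}$-block containing $0$ is uniform on $\{1,\ldots,m_k\}$.
\end{lemma}

\begin{proof}
Represent each block of $\Pi_{k-1}$ by its leftmost site. At step $\nu=1,2,\ldots$, go through each $\nu$-interval from left to right and collect its ungrouped representatives into $m_k$-tuples, leaving fewer than $m_k$. By \eqref{eq:mt}, the probability that $0$ is an ungrouped representative after step $\nu$ is at most $\E\min(1,m_k/|J_\nu|)\to0$. So every block is grouped after finitely many steps. The sites in any two positions of the lists are in a bijection that commutes with shifts, and therefore have the same density.
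\end{proof}

A \emph{geometric} variable $\xi$ has $\Prob(\xi=g)=2^{-g}$ for $g\geq1$. The next lemma is a variant of Meshalkin's code \cite{M}.

\begin{lemma}[Geometric variables from bits]\label{lem:meshalkin}
The stream of triples $(\beta_t,b_t,b_t')$ of independent fair bits is isomorphic to the stream of independent pairs $(\beta_t,\xi_t)$ with $\xi_t$ geometric.
\end{lemma}

\begin{proof}
Give each site two slots and a word, initially empty. At step $\nu$, repeat the following in each $\nu$-interval for as long as possible. Take the leftmost word that does not yet end in $1$ and the leftmost unused slot. Append a letter to that word, and mark the slot as used by this letter.

The letter can be supplied by either stream. In the first stream it is the bit stored in the slot, the slots at $t$ holding $b_t$ and $b_t'$. In the second it is the next letter of $0^{\xi_t-1}1$, where $t$ is the site of the word. The first $\nu$ steps take place within the separate finite $\nu$-intervals. There, in both versions, each new letter is a fair bit given $\beta$ and the earlier letters. The transcripts, which record $\beta$ and all these moves, thus have the same law.

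In the second version, the number of unused slots and unwritten letters in $J_\nu$ after step $\nu$ is $|\sum_{t\in J_\nu}(\xi_t-2)|$. This is $o(|J_\nu|)$ almost surely. By \eqref{eq:mt}, every slot is used and every word is finished after finitely many steps. The transcript principle now gives the isomorphism.
\end{proof}

Geometric variables allow exact sampling with finite entropy, as in Knuth and Yao \cite{KY}.

\begin{lemma}[Exact sampling]\label{lem:exact}
Let $V$ be uniform on $N$ points and let $\xi$ be an independent geometric variable. Every distribution on at most $N$ points is the law of a function of $(V,\xi)$.
\end{lemma}

\begin{proof}
Assign the atoms of $(V,\xi)$ to the target points one at a time, in order of increasing $\xi$. When an atom of mass $2^{-g}/N$ is reached, the unassigned mass exceeds $2^{-g}$. Hence some target point still lacks at least $2^{-g}/N$, and we assign the atom to it. No point is ever overfilled, and in the limit all mass is assigned.
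\end{proof}

The last tool says that the invariants can take any positive values. For relative entropies alone this fact appears in \cite{PST}.

\begin{lemma}[Realization]\label{lem:realize}
For any numbers $e_i>0$ and $a_{ij}>0$, $i\neq j$, there is a finite experiment $\bR$ with $H(R_i)=e_i$ and $D(R_i\|R_j)=a_{ij}$.
\end{lemma}

\begin{proof}
Let $M$ exceed all $d^2$ prescribed numbers, and let $p$ be small. Consider experiments with one common letter and $N$ rare letters, the latter sharing probability $s_k\in(0,p]$ equally in state $k$. Their relative entropies and entropies are
\[
  s_k\log(s_k/s_l)+O(p)
  \qquad\text{and}\qquad
  s_k\log N+O(p\log(1/p)).
\]
For each invariant we define a family with a parameter $z\in[0,1]$.
\begin{itemize}
\item For the pair $(i,j)$, take $N=1$, $s_i=p$, $s_j=pe^{-2Mz/p}$, and $s_k=p^2$ otherwise.
\item For the $i$th entropy, take $N=\lceil e^{2M/p}\rceil$, $s_i=p^2+z(p-p^2)$, and $s_k=p^2$ otherwise.
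\end{itemize}
In each family, the chosen invariant is $O(p\log(1/p))$ at $z=0$ and exceeds $M$ at $z=1$. All the other invariants are $O(p\log(1/p))$, uniformly in $z$.

Take the product of the $d^2$ families, each with its own parameter. Invariants are nonnegative and add under products. For small $p$, each invariant is therefore below its prescribed value when its own parameter is $0$, and above it when that parameter is $1$. The Poincar\'e--Miranda intermediate value theorem gives a point of $[0,1]^{d^2}$ at which all prescribed values are attained.
\end{proof}

\section{The common statistic}\label{sec:link}

\begin{definition}[Balanced link]\label{def:link}
Let $\bP$ and $\bQ$ be experiments on $\cX$ and $\cY$. A \emph{link} is a pair of statistics $u$ on $\cX$ and $v$ on $\cY$, with values in the same space, whose laws $u_\#P_i$ and $v_\#Q_i$ agree for every $i$. It is \emph{balanced} if the following hold.
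\begin{enumerate}
\item[(L1)] $D(\bP)=D(\bQ)$, and $a_{ij}:=D(P_i\|P_j)-D(u_\#P_i\|u_\#P_j)>0$ for $i\neq j$.
\item[(L2)] On each side the observation has a coordinate, its \emph{seed}, that the link ignores and that is independent of the other coordinates in every state.
\item[(L3)] Either both seeds are uniform on $[0,1]$ in every state (the \emph{continuous case}), or both are geometric in every state, $\cX$ and $\cY$ are countable, and $H(\bP)=H(\bQ)$ is finite (the \emph{discrete case}).
\end{enumerate}
\end{definition}

The definition is symmetric in $\bP$ and $\bQ$. The next proposition enlarges a balanced link until it contains most of the observations of one side, while keeping it balanced.

\begin{proposition}[Enlarging a link]\label{prop:step}
Let $(u,v)$ be a balanced link and let $0<\eps<1/4$. There are integers $m>n\geq(1-3\eps)m$ and measurable maps $f:\cX^m\to\cY^n\cup\{*\}$ and $g:\cY^m\to\cY^n\cup\{*\}$ with these properties.
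\begin{enumerate}
\item[(i)] The value $g(y_1,\ldots,y_m)$ is either $(y_1,\ldots,y_n)$ or $*$. The former has probability at least $1-2\eps$ in every state.
\item[(ii)] The statistics $u'=(u(x_1),\ldots,u(x_m),f)$ and $v'=(v(y_1),\ldots,v(y_m),g)$ form a balanced link between $\bP^{\otimes m}$ and $\bQ^{\otimes m}$.
\end{enumerate}
\end{proposition}

\begin{proof}
We first define $g$, then reproduce its law from the other side by a randomized rule, and finally remove the randomization.

\smallskip
\noindent\emph{Conditional laws and constants.}
Let $P_j^h$ and $Q_j^h$ be the conditional laws of one observation given that the link takes the value $h$. Since the measures in an experiment are equivalent, there are measurable functions $p_j,q_j$ with values in $(0,\infty)$ such that $dP_j^h=p_j\,dP_1^h$ and $dQ_j^h=q_j\,dQ_1^h$ for almost every $h$. We disregard the exceptional $h$, which form a null set in every state. By (L1) and the chain rule,
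\begin{equation}\label{eq:chain}
  \int\log\frac{p_i}{p_j}\,dP_i=\int\log\frac{q_i}{q_j}\,dQ_i=a_{ij},
\end{equation}
where $a_{ii}=0$. In the discrete case, the conditional entropy given the link is likewise $e_i:=H(P_i)-H(u_\#P_i)$ on both sides.

For $j\neq k$ put $b_{jk}(h)=\int\sqrt{p_jp_k}\,dP_1^h\leq1$. As $a_{jk}>0$, this is less than $1$ with positive probability in every state. Choose $\kappa>0$ so that $1-b_{jk}(u(X))$ has mean at least $2\kappa$, for all $j\neq k$ and in all states. Let $a_*$ and $a^*$ be the smallest and largest $a_{jk}$ with $j\neq k$. If $d=1$, set $\kappa=a_*=a^*=1$. Choose $\delta\in(0,1/2)$ and $\gamma>0$ with
\begin{equation}\label{eq:constants}
  2\delta a^*<\kappa\eps,\qquad
  2\gamma<\delta a_*,\qquad
  \delta\max_ie_i+2\gamma<\eps\log2,
\end{equation}
the last condition being imposed only in the discrete case. For large $n$, let
\[
  s=\lceil\delta n\rceil,\qquad r=\lceil\eps n\rceil,\qquad m=n+2r+2.
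\]
Then $n\geq(1-3\eps)m$. On the $\cX$ side we use three disjoint groups of observations: the \emph{main group} $1,\ldots,n-s$, the \emph{test group} $n+1,\ldots,n+r$, and the \emph{seed group} $n+r+1,\ldots,m-1$.

From now on $h=(h_1,\ldots,h_m)$ is the vector of link values. The symbols $P_j^h,Q_j^h$ denote the conditional product laws and their marginals, and $p_j,q_j$ are extended multiplicatively to strings.

\smallskip
\noindent\emph{Typical sets.}
Let $A_i\subset\cX^{n-s}$ and $T_i\subset\cY^n$ consist of the strings $x$ and $y$ that satisfy, respectively,
\begin{equation}\label{eq:typical}
  \left|\log\frac{p_i(x)}{p_j(x)}-(n-s)a_{ij}\right|\leq\gamma n,
  \qquad
  \left|\log\frac{q_i(y)}{q_j(y)}-na_{ij}\right|\leq\gamma n
  \qquad\text{for all }j.
\end{equation}
For large $n$, the index $i$ uniquely maximizes $p_i$ on $A_i$ and $q_i$ on $T_i$. So the $A_i$ are disjoint, and so are the $T_i$.

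In the discrete case we add one requirement to each set. Let $O(x)$ be the orbit of $x$ under those permutations of positions that preserve its link values. We require
\begin{equation}\label{eq:entropy-typical}
  |O(x)|\geq e^{(n-s)e_i-\gamma n}\ \text{ on }A_i,
  \qquad
  \prod_{t=1}^nQ_i^{v(y_t)}(\{y_t\})\geq e^{-n(e_i+\gamma)}\ \text{ on }T_i.
\end{equation}

In state $i$, both $A_i$ and $T_i$ have probability tending to one. Apart from the orbit condition, this follows from \eqref{eq:chain} and the law of large numbers. The orbit size is a product of multinomial coefficients, one for each link value. Merging all letters outside a finite set $K\subset\cX$ can only decrease it. Stirling's formula therefore gives, almost surely,
\[
  \liminf_{n\to\infty}\frac{\log|O(X)|}{n-s}
  \geq\sum_{z\in K}P_i(\{z\})\log\frac1{P_i^{u(z)}(\{z\})}.
\]
The right side increases to $e_i$ as $K\uparrow\cX$, which proves the claim.

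Define a set of states $I(h)$ as follows. If
\begin{equation}\label{eq:test-good}
  \prod_{t=n+1}^{n+r}b_{jk}(h_t)\leq e^{-\kappa r}\qquad\text{for all }j\neq k,
\end{equation}
put $I(h)=\{i:P_i^h(A_i)\geq\sqrt{1-\eps}\}$. Otherwise put $I(h)=\emptyset$. By the choice of $\kappa$, the bound $b\leq e^{-(1-b)}$, and Markov's inequality, the probability in state $i$ that $i\in I(h)$ tends to one.

\smallskip
\noindent\emph{The map $g$.}
Fix a set of seed values with probability $1-\eps$. For a geometric seed, the binary expansion of $1-\eps$ provides one. Let $g=(y_1,\ldots,y_n)$ if this string lies in $\bigcup_{i\in I(h)}T_i$ and the seed of $y_{n+1}$ lies in the fixed set. Otherwise let $g=*$. Property (i) holds for large $n$. In state $j$ and given $h$, the law of $g$ is
\begin{equation}\label{eq:law-g}
  (1-\eps)\,Q_j^h(dy)\quad\text{on }\bigcup_{i\in I(h)}T_i,
\end{equation}
with the remaining mass at $*$.

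\smallskip
\noindent\emph{A randomized version of $f$.}
For $i\in I(h)$ and $y\in T_i$, define
\[
  c_j(y)=\frac{(1-\eps)\,q_j(y)}{q_i(y)\,P_j^h(A_i)},\qquad j=1,\ldots,d.
\]
Then $1-\eps\leq c_i(y)\leq\sqrt{1-\eps}$. Integrating $p_j/p_i$ over $A_i$ shows that $\log\{P_i^h(A_i)/P_j^h(A_i)\}$ is within $\gamma n$ of $(n-s)a_{ij}$. With the second bound in \eqref{eq:typical}, this gives
\[
  \left|\log\frac{c_j(y)}{c_i(y)}+sa_{ij}\right|\leq2\gamma n\leq sa_*\qquad(j\neq i).
\]
Consequently
\begin{equation}\label{eq:c-range}
  (1-\eps)e^{-2sa^*}\leq c_j(y)\leq\sqrt{1-\eps}\qquad\text{for every }j.
\end{equation}

We use the test group to flip a coin whose bias in state $j$ is exactly $c_j(y)$. Let $\widehat k$ be the first index $k$ that maximizes $p_k(x_{n+1},\ldots,x_{n+r})$, and let $M_{jk}=P_j^h(\widehat k=k)$. On $\{\widehat k=k\}$ we have $p_j\leq\sqrt{p_jp_k}$, so \eqref{eq:test-good} gives $M_{jk}\leq e^{-\kappa r}$ for $j\neq k$. Thus $M$ differs from the identity by at most $2de^{-\kappa r}$ in the $\ell^\infty$ operator norm. For large $n$ it is invertible, and $w(y)=M^{-1}c(y)$ satisfies
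\[
  \|w(y)-c(y)\|_\infty\leq4de^{-\kappa r}.
\]
By \eqref{eq:c-range} and the first condition in \eqref{eq:constants}, $w(y)\in[0,1]^d$ for all large $n$, uniformly in $h$, $i$ and $y$.

The rule is now as follows. If the main group lies in $A_i$ for some $i\in I(h)$, draw $y\in\cY^n$ from $Q_i^h$. If $y\in T_i$, output $y$ with probability $w_{\widehat k}(y)$. In all other cases output $*$. The main and test groups are independent given $h$. Hence, in any state $j$, the conditional law of the output on $T_i$ is
\[
  P_j^h(A_i)\,Q_i^h(dy)\sum_kM_{jk}w_k(y)
  =P_j^h(A_i)\,Q_i^h(dy)\,c_j(y)
  =(1-\eps)\,Q_j^h(dy).
\]
This is exactly \eqref{eq:law-g}.

\smallskip
\noindent\emph{Removing the randomization.}
In the continuous case, one uniform seed from the seed group implements the rule as a measurable function $f$.

In the discrete case we use the order of the main group as a source of randomness, an idea due to Elias \cite{E}. Each $A_i$ is a union of orbits, so the distribution to be sampled depends only on $h$, the orbit $O$ of the main group, and $\widehat k$. Condition on these, with $O\subset A_i$ and $i\in I(h)$. In every state, the main group is then uniform on $O$. The indicators that the first $r$ seeds of the seed group equal $1$ are independent fair bits, and the last seed of that group is an independent geometric variable. We thus have a geometric variable and an independent uniform variable on
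\[
  2^r|O|\geq2^re^{(n-s)e_i-\gamma n}\geq e^{n(e_i+\gamma)}+1
\]
points, by \eqref{eq:entropy-typical} and \eqref{eq:constants}, when $n$ is large. By \eqref{eq:entropy-typical} again, the output takes at most $e^{n(e_i+\gamma)}+1$ values given $h$ and $i$. Lemma~\ref{lem:exact} supplies $f$.

\smallskip
\noindent\emph{The new link is balanced.}
In each state, $h$ has the same law on both sides, and $f$ and $g$ have the same law given $h$. So $(u',v')$ is a link. Equality of relative entropies and of entropies passes to products. Both $f$ and $g$ depend on the $m$th observation only through $h_m$. Its seed can therefore serve as the new seed. For the same reason its conditional law given $u'$ is still $P_j^{h_m}$ in state $j$. By the chain rule and data processing, the new conditional relative entropies are at least $a_{ij}$, and so are positive for $i\neq j$.
\end{proof}

Let $\bB$ be the experiment that consists of a fair bit in every state.

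\begin{proposition}[From a link to an isomorphism]\label{prop:relative}
If $(u,v)$ is a balanced link between $\bP$ and $\bQ$, then $\bB\otimes\bP\cong\bB\otimes\bQ$. The isomorphism has the form $(\beta,x)\mapsto(\beta,y)$, with $v(y_t)=u(x_t)$ for all $t$ almost surely.
\end{proposition}

\begin{proof}
Start from $(u_0,v_0)=(u,v)$. Obtain $(u_k,v_k)$ from $(u_{k-1},v_{k-1})$ by Proposition~\ref{prop:step} with $\eps_k=1/(k+4)$, exchanging the two sides when $k$ is even. Let $m_k$ be the resulting value of $m$, so that $u_k$ and $v_k$ are statistics of $m_1\cdots m_k$ original observations. Build the partitions $\Pi_k$ from $\beta$ by Lemma~\ref{lem:blocks}, and define the transcripts
\[
  \tau=\bigl(\beta,(u_k(X_B))_{k\geq0,\,B\in\Pi_k}\bigr),
  \qquad
  \sigma=\bigl(\beta,(v_k(Y_B))_{k\geq0,\,B\in\Pi_k}\bigr).
\]
Given $\beta$, the entries at level $k$ are i.i.d., with the same law on both sides. They determine all lower levels by the same projections. Hence $\tau$ and $\sigma$ have the same law in each state.

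For odd $k$, the level-$k$ entry of $\sigma$ whose block contains $0$ displays $Y_0$ with probability at least $(1-3\eps_k)(1-2\eps_k)$. Here we use the uniform position in Lemma~\ref{lem:blocks} and the independence of $\beta$ and $Y$. This bound tends to one, so almost surely every $Y_t$ is displayed at some finite level. In the same way, $\tau$ displays every $X_t$ at some even level.

Recover each observation from the first level that displays it. The transcript principle gives mutually inverse maps that preserve the laws and the transcript, including its level $0$. They commute with shifts. Each output is computed from finitely many finite blocks and a finite window of $\beta$, so both maps are finitary codes.
\end{proof}

\section{Reduction to balanced links}\label{sec:reduction}

For jointly atomless experiments the seeds are already present.

\begin{lemma}[Uniform coordinate]\label{lem:uniform}
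Let $\bP$ be jointly atomless. Up to null sets, its observation is in measurable bijection with a pair $(\Lambda,U)$, where in every state $U$ is uniform on $[0,1]$ and independent of $\Lambda$.
\end{lemma}

\begin{proof}
Let $\mu$ be as in the definition and let $\Lambda$ be the vector of densities. The conditional law of $X$ given $\Lambda$ is the same under $\mu$ and under each $P_i$. It is almost surely atomless, since some function of $X$ is atomless and independent of $\Lambda$. Identify $\cX$ with a Borel subset of $\R$, and let $U$ be the conditional distribution function evaluated at $X$. Then $U$ is uniform given $\Lambda$, and the conditional quantile function recovers $X$ almost surely.
\end{proof}

On a finite alphabet we obtain seeds by cutting the stream at rare words. A \emph{marker} of length $l\geq2$ for a finite experiment is a nonempty set $W$ of words of length $l$ with two properties. First, distinct occurrences of words from $W$ in a sequence never overlap. Second, $W$ can be labelled as $W_0\times\{0,1\}^3$ so that, in every state, the probability of a word does not depend on its three bits.

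It is convenient to combine the invariants into the cross-entropy matrix
\[
  C_{ij}(\bP)=-\sum_xP_i(x)\log P_j(x)=H(P_i)+D(P_i\|P_j).
\]

\begin{lemma}[Matching markers]\label{lem:markers}
Let $\bP$ and $\bQ$ be finite experiments with $C(\bP)=C(\bQ)$, and with the $P_i$ pairwise distinct. Suppose that they have markers of the same length $l$ and of the same probability $\pi_i$ in each state $i$. Then $\bP\cong\bQ$.
\end{lemma}

\begin{proof}
Cut the stream of $\bP$ at the start of each marker word. Each piece, or \emph{excursion}, is a marker word followed by a possibly empty filler that contains no marker word. Because markers do not overlap, any concatenation of such pieces is cut back into the same pieces. It follows that, given a marker starting at $0$, the excursions are i.i.d. In state $i$ the probability of an excursion is the product of the $P_i$-probabilities of its letters.

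By Kac's formula, the cross-entropy matrix of one excursion is $(C_{ij}(\bP)/\pi_i)$. Given a marker starting at $0$, another starts at $t>0$ with probability $0$ if $t<l$, and with probability $\pi_i$ if $t\geq l$. This renewal sequence determines the law of the excursion length. All of this holds for $\bQ$ as well. So the two excursion experiments have equal, finite entropies and relative entropies, and length is a link between them.

Given that the length is $l+1$, the filler is a single letter with law $P_i$. The conditional relative entropies in (L1) are therefore positive. Each excursion also carries three fair bits that are independent of the rest of it. By Lemma~\ref{lem:meshalkin}, applied along the sequence of excursions, we may replace these on each side by one fair bit and one geometric seed. With the fair bit set aside, length is a balanced link. Proposition~\ref{prop:relative} gives an isomorphism of the excursion streams that preserves every length.

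Now replace each excursion of the original stream by its image, in the same place. This map commutes with shifts and is invertible. In each direction an output letter is determined by finitely many excursions, and hence by a finite window. Finally, a stationary law is recovered from its law given a marker at $0$ by summing over the shifts within the first excursion and multiplying by $\pi_i$. Since lengths are preserved, the map sends $P_i^{\otimes\Z}$ to $Q_i^{\otimes\Z}$.
\end{proof}

The necessity of our conditions is a data processing inequality for unbounded windows.

\begin{lemma}[Monotonicity]\label{lem:monotone}
If there is a finitary code from $\bP$ to a tuple $\bQ$, then $D(\bP)\geq D(\bQ)$.
\end{lemma}

\begin{proof}
Let $\psi:\cY\to[-K,K]$ be measurable and fix $r$. Put $Z_t=\psi(Y_t)$ if the radius at $t$ is at most $r$, and $Z_t=-K$ otherwise. Then $Z_t\leq\psi(Y_t)$, and $Z_1+\cdots+Z_n$ is a function of $n+2r$ observations. The variational formula for relative entropy gives
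\[
  (n+2r)D(P_i\|P_j)
  \geq n\E_iZ_0-\log\E_je^{Z_1+\cdots+Z_n}
  \geq n\E_iZ_0-n\log\int e^\psi\,dQ_j.
\]
Divide by $n$, and let $n\to\infty$ and then $r\to\infty$. We obtain $D(P_i\|P_j)\geq\int\psi\,dQ_i-\log\int e^\psi\,dQ_j$. The supremum over bounded $\psi$ is $D(Q_i\|Q_j)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:iso}]
Suppose that the invariants agree. Then $P_j=P_k$ if and only if $Q_j=Q_k$. We delete repeated states and assume that the $P_i$ are pairwise distinct.

In case (a), apply Lemma~\ref{lem:uniform} on both sides. Split each uniform coordinate into a fair bit and an independent uniform seed. With the bits set aside, the constant statistics form a balanced link, and Proposition~\ref{prop:relative} applies.

In case (b), if one alphabet has a single letter then so has the other, and there is nothing to prove. Otherwise call two letters of $\bP$ by the names $0$ and $1$. For $k\geq3$ consider the eight words
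\[
  0^k\,1\,w\,1,\qquad w\in\{01,10\}^3.
\]
They are equiprobable in every state. They cannot overlap, since each ends in $1$ and contains $0^k$ only at its start. So they form a marker of length $l=k+8$, with probabilities $\pi_i=8P_i(0)^{k+3}P_i(1)^5$. The same construction gives a marker for $\bQ$, with probabilities $\pi_i'$. All these probabilities lie between $e^{-c_1l}$ and $e^{-c_2l}$ for some $c_1,c_2>0$ and all large $l$.

We construct an intermediate experiment that has both markers. For large $l$, the intermediate value theorem gives $z_i\in[\pi_i,2\pi_i]$ and $z_i'\in[\pi_i',2\pi_i']$ with
\[
  z_i(1-z_i)^{l-1}=\pi_i,\qquad z_i'(1-z_i')^{l-1}=\pi_i'.
\]
Let $\bS$ have three disjoint classes of letters. In state $i$, eight letters share the mass $z_i$ equally, and eight others share $z_i'$ equally. The remaining mass $\zeta_i=1-z_i-z_i'$ is distributed according to a finite experiment $\bR$, still to be chosen. Then
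\[
  C_{ij}(\bS)=\zeta_iC_{ij}(\bR)+\Delta_{ij},
  \qquad
  \Delta_{ij}=z_i\log\frac8{z_j}+z_i'\log\frac8{z_j'}-\zeta_i\log\zeta_j.
\]
As $l\to\infty$ we have $\zeta_i\to1$ and $\Delta_{ij}\to0$. By Lemma~\ref{lem:realize}, every matrix with $0<C_{ii}<C_{ij}$ for $j\neq i$ is the cross-entropy matrix of a finite experiment. These matrices form an open set containing $C(\bP)$. For large $l$ we can therefore choose $\bR$ so that $C(\bS)=C(\bP)=C(\bQ)$.

In $\bS$, take the words that consist of one letter of the first class followed by $l-1$ letters outside that class. They form a marker with probabilities $\pi_i$, the three bits being the choice of the first letter. The second class likewise gives a marker with probabilities $\pi_i'$. Two applications of Lemma~\ref{lem:markers} yield $\bP\cong\bS\cong\bQ$.

Conversely, isomorphic experiments have $D(\bP)=D(\bQ)$ by Lemma~\ref{lem:monotone}. In case (b), the code is an isomorphism of Bernoulli shifts in each state. Invariance of the Kolmogorov--Sinai entropy gives $H(\bP)=H(\bQ)$.
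\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:factor}]
Necessity is Lemma~\ref{lem:monotone}. Suppose that $D(\bP)\geq D(\bQ)$. As $P_j=P_k$ implies $Q_j=Q_k$, we may again assume that the $P_i$ are pairwise distinct.

Choose $\lambda_1,\lambda_2,\ldots\in(0,1)$ with sum one. Write $\eta$ for the binary entropy function. In case (b) we also require
\[
  \sum_s\eta(\lambda_s)<\min_i\{H(P_i)-H(Q_i)\},
\]
which holds for $\lambda_1=1-\alpha$ and $\lambda_s=\alpha2^{1-s}$, $s\geq2$, with $\alpha$ small. Let $\bQ^{(s)}$ show an observation from $\bQ$ with probability $\lambda_s$, and a blank otherwise. Its relative entropy matrix is $\lambda_sD(\bQ)$. In case (b) its entropies are $\eta(\lambda_s)+\lambda_sH(Q_i)$.

For every $s\geq1$, the off-diagonal entries of
\[
  D(\bP)-(\lambda_1+\cdots+\lambda_s)D(\bQ)
\]
are positive. Lemma~\ref{lem:realize} gives an experiment $\bN^{(s)}$ with this matrix. In case (a) we attach a uniform variable to it. In case (b) we prescribe its entropies to be $H(\bP)-\sum_{s'\leq s}H(\bQ^{(s')})$, which are positive. With $\bN^{(0)}=\bP$, Theorem~\ref{thm:iso} gives
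\[
  \bN^{(s-1)}\cong\bQ^{(s)}\otimes\bN^{(s)},\qquad s\geq1.
\]
Composing these maps produces independent streams of $\bQ^{(1)},\bQ^{(2)},\ldots$, each obtained from the stream of $\bP$ by a finitary code.

It remains to merge them. Use the pattern of blanks in the first stream as the bits $\beta$ that define the intervals, and start with every site empty. At step $\nu$, within each $\nu$-interval, move unused nonblank entries of the first $\nu$ streams to empty sites until one of the two runs out. Take the entries in order of stream and then of position, and fill the sites from left to right.

Let $n_\nu$ be the number of nonblank entries of the first $\nu$ streams in $J_\nu$. After step $\nu$, exactly $\min(n_\nu,|J_\nu|)$ sites of $J_\nu$ are filled. Since $\sum_s\lambda_s=1$, the strong law gives $\liminf n_\nu/|J_\nu|\geq1$. By \eqref{eq:mt}, every site is filled after finitely many steps, so the rule is finitary. The placement depends only on the blank patterns and uses each entry at most once. Given these patterns, the entries are i.i.d.\ with law $Q_i$ in state $i$. The output therefore has law $Q_i^{\otimes\Z}$.
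\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:e}]
By Lemma~\ref{lem:realize} there is a finite experiment $(F,G)$ with
\[
  D(G\|F)=\min_iD(Q\|P_i),\qquad D(F\|G)=\min_iD(P_i\|Q).
\]
If the source is finite, its entropies are positive, and we choose $H(F)$ and $H(G)$ smaller than all of them. Theorem~\ref{thm:factor} gives a finitary code from $(P_1,\ldots,P_L,Q)$ to $(F,\ldots,F,G)$. If $Y_t$ are its outputs, then $E_t=(dG/dF)(Y_t)$ has the stated properties.

For optimality, suppose that a finitary code outputs i.i.d.\ e-values, with law $F_i$ under $P_i$ and law $G'$ under $Q$. The variational inequality and Lemma~\ref{lem:monotone} give $\E_Q\log E_t\leq D(G'\|F_i)\leq D(Q\|P_i)$ for every $i$.
\end{proof}

\section{Discussion}

Theorem~\ref{thm:iso} gives relative entropy the role for statistical experiments that entropy has for Bernoulli shifts. It also locates the R\'enyi conditions of large-sample majorization. A code whose radius is bounded by $r$ maps $n+2r$ observations to $n$ outputs for every $n$, and so respects every additive monotone divergence, including all those in \cite{FFHT}. Once the radius may be unbounded, only the $d(d-1)$ relative entropies remain.

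For testing, Corollary~\ref{cor:e} says that exactness and pivotality have no cost at all in this class of procedures. An arbitrarily small sacrifice of e-power even makes the reduction reversible. If both relative entropies of $(F,G)$ are lowered slightly, then Lemma~\ref{lem:realize} and Theorem~\ref{thm:iso} give
\[
  (P_1,\ldots,P_L,Q)\cong(F,\ldots,F,G)\otimes\bN
\]
for some $\bN$. The data then split into a pivotal stream and an independent remainder, from which they can be reconstructed.

Our codes complement the fixed-sample theorem of \cite{HC}, which also covers infinite relative entropies. Their windows are two-sided, and we give no tail bound for the radius. The ergodic theorem does show that $X_1,\ldots,X_n$ almost surely determine all but $o(n)$ of $E_1,\ldots,E_n$. The $E_t$ take finitely many positive values, so replacing each undetermined one by the smallest value gives a valid fixed-sample e-variable with the optimal growth rate. That e-variable need not be exact, and Remark~\ref{rem:fixed} shows that this is unavoidable. We have not treated infinitely many states, infinite relative entropies, or one-way codes between nonisomorphic finite experiments that have equal entropy in some state.

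\footnotesize
\setlength{\bibsep}{1pt}
\begin{thebibliography}{99}

\bibitem{E}
P.~Elias.
The efficient construction of an unbiased random sequence.
\emph{Annals of Mathematical Statistics}, 43:865--870, 1972.

\bibitem{FFHT}
M.~U. Farooq, T.~Fritz, E.~Haapasalo, and M.~Tomamichel.
Matrix majorization in large samples.
\emph{IEEE Transactions on Information Theory}, 70:3118--3144, 2024.

\bibitem{HHPR}
N.~Harvey, A.~E. Holroyd, Y.~Peres, and D.~Romik.
Universal finitary codes with exponential tails.
\emph{Proceedings of the London Mathematical Society}, 94:475--496, 2007.

\bibitem{HC}
H.~He and G.~Cheng.
Asymptotically lossless exact and pivotal e-values.
arXiv:2609.27923, 2026.

\bibitem{KS77}
M.~Keane and M.~Smorodinsky.
A class of finitary codes.
\emph{Israel Journal of Mathematics}, 26:352--371, 1977.

\bibitem{KS79}
M.~Keane and M.~Smorodinsky.
Bernoulli schemes of the same entropy are finitarily isomorphic.
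\emph{Annals of Mathematics}, 109:397--406, 1979.

\bibitem{KY}
D.~E. Knuth and A.~C. Yao.
The complexity of nonuniform random number generation.
In \emph{Algorithms and Complexity: New Directions and Recent Results}, pages 357--428. Academic Press, 1976.

\bibitem{LL}
Z.~Li and T.~Liu.
Ranking experiments under sequential sampling.
arXiv:2608.19897, 2026.

\bibitem{M}
L.~D. Meshalkin.
A case of isomorphism of Bernoulli schemes.
\emph{Doklady Akademii Nauk SSSR}, 128:41--44, 1959.

\bibitem{MPST}
X.~Mu, L.~Pomatto, P.~Strack, and O.~Tamuz.
From Blackwell dominance in large samples to R\'enyi divergences and back again.
\emph{Econometrica}, 89:475--506, 2021.

\bibitem{O}
D.~Ornstein.
Bernoulli shifts with the same entropy are isomorphic.
\emph{Advances in Mathematics}, 4:337--352, 1970.

\bibitem{PST}
L.~Pomatto, P.~Strack, and O.~Tamuz.
The cost of information: the case of constant marginal costs.
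\emph{American Economic Review}, 113:1360--1393, 2023.

\bibitem{VW}
V.~Vovk and R.~Wang.
E-values: calibration, combination and applications.
\emph{Annals of Statistics}, 49:1736--1754, 2021.

\bibitem{ZRW}
Z.~Zhang, A.~Ramdas, and R.~Wang.
On the existence of powerful p-values and e-values for composite hypotheses.
\emph{Annals of Statistics}, 52:2241--2267, 2024.

\end{thebibliography}

\end{document}
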